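\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\one}{_{(1)}}
\newcommand{\two}{_{(2)}}

\begin{document}

\title{Depth Two Bialgebroids from the Leibniz Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kadison and
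Szlach\'anyi on a depth two ring extension $N\to M$. The theorem says
that $A=\End{}_NM_N$ and $B=(M\ot_NM)^N$ are dual bialgebroids over
$R=C_M(N)$, acting on $M$ and on $\End{}_NM$, and that they implement
a Morita equivalence of $R$ with $\End_{N-M}(M\ot_NM)$. We show that
a ring of operators obeying a Leibniz rule with Galois-type
coordinates is always a bialgebroid, and that both $A$ and $B^{\op}$
are rings of this kind. The axioms are thus verified once instead of
twice, and no tensor power of $A$ or $B$ has to be computed.
\end{abstract}
\maketitle

\section{Introduction}

Bialgebroids over a commutative base appear in Sweedler's work
\cite{Sw}, where rings of differential operators are among the
examples. The noncommutative theory is due to Takeuchi \cite{T} and Lu
\cite{Lu}. Depth two has a separate origin in the theory of subfactors,
and was carried over to certain Frobenius extensions by Kadison and
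Nikshych \cite{KN}.

Kadison and Szlach\'anyi \cite{KS} joined the two subjects. They
defined depth two for an arbitrary ring homomorphism $N\to M$ and
studied the rings
\[
R=M^N,\quad A=\End{}_NM_N,\quad B=(M\ot_NM)^N,\quad
C=\End_{N-M}(M\ot_NM).
\]
Their main theorem has four parts. The bimodules $A$ and $B$ give a
Morita equivalence of $R$ and $C$ \cite[3.10]{KS}. The ring $A$ is a
left bialgebroid acting on $M$, with smash product $\End M_N$, and with
invariants $N$ if $M_N$ is balanced \cite[4.1, 4.5]{KS}. The ring $B$
is a right bialgebroid acting on $\End{}_NM$, with invariants the right
multiplications \cite[5.2]{KS}. Finally, $B$ is both the left and the
right dual of $A$ \cite[5.3]{KS}.

The simplest earlier proofs that we know are Kadison's
\cite[1.1, 3.1, 3.2]{K1}, \cite[2.2]{K3}, which also show that depth two
on one side suffices for each bialgebroid. They rest on the four
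isomorphisms
\begin{equation}\label{eq:old}
A^{\ot_Rp}\cong\Hom_{N-N}(M^{\ot_Np},M),\qquad
B^{\ot_Rp}\cong(M^{\ot_N(p+1)})^N\qquad(p=2,3),
\end{equation}
established by writing down inverses. The axioms are then checked for
$A$, and again, by different calculations, for $B$. Szlach\'anyi's
reconstruction theorem \cite[4.2]{Sz} offers a categorical approach,
but its hypothesis of strong monoidality asks for isomorphisms of the
same kind.

In this paper we construct each bialgebroid from its action. In
Section~2 we prove that a ring $H$ of operators on a ring $S$ is a
bialgebroid as soon as it satisfies one identity, a Leibniz rule whose
coefficients are obtained by evaluation. A short induction takes the
place of all of (\ref{eq:old}), and the module algebroid law is the
identity we started from. In Section~3 we write $M\ot_NM$ as the image
of an idempotent matrix, and read off the Morita equivalence and the
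quasibases $(b_i,\beta_i)$, $(c_j,\gamma_j)$. In Sections~4 and~5 we
check the one identity for $A$ and for $B$, with the data in the table
below, and deduce the duality. The key to treating $B$ like $A$ is that
every $\gamma_j$ becomes a sum of two-sided multiplications inside
$\End{}_NM$; see Eq.~(\ref{eq:inner}).

\begin{table}[ht]
\footnotesize
\begin{tabular}{|l|l|l|l|l|}\hline\hline
\emph{Extension}&$H$&$S$&\emph{Action}&\emph{Coordinates}\\\hline
left depth two&$A$&$M$&$x\mapsto\alpha(x)$&$\beta_i$ and $b_i$\\
right depth two&$B^{\op}$&$\End{}_NM$&$\xi\mapsto b^1\xi(b^2-)$&
$c_j$ and $\sum_k\gamma_j(-c_k^1)c_k^2\ot\gamma_k$\\\hline\hline
\end{tabular}
\end{table}

Several ideas are borrowed. Testing the axioms for $A$ on functions of
several variables is the method of \cite[3.1]{K1}. Our coordinates are
modelled on those of Chase, Harrison and Rosenberg \cite{CHR}. Over a
commutative base, Kr\"ahmer and Mahaman \cite{KM} use dual bases made
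of evaluation functionals to descend bialgebroid structures. The
likeness between $M|N$ and $\End{}_NM$ over $M^{\op}$ is the subject of
Kadison's endomorphism ring theorem \cite{K2}, and the last entry of
the table represents a value of the inverse of the Galois map studied
there. In \cite{K2} this comes after the bialgebroids have been built,
whereas we use it to build $B$. Lemma~\ref{lem:matrix} is a matrix form
of Hirata's Morita theory \cite{Hi}. The short calculations for the
invariants, the smash product and the pairings follow
\cite{KS,K1,K3}. Our contribution is Theorem~\ref{thm:op} and the
derivation of both bialgebroids from it. No result of the cited papers
is used in the proofs of our theorems.

Throughout, rings and their homomorphisms are unital, and an extension
$M|N$ is any homomorphism $N\to M$. For an $N$-$N$-bimodule $X$, the
subgroup $X^N$ consists of the $x$ with $nx=xn$ for all $n\in N$. Left
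and right multiplication are denoted by $\lambda$ and $\rho$. We write
a tensor as $u=u^1\ot u^2$, and a coproduct as $h\one\ot h\two$, with
summation understood. Statement numbers in \cite{KS} refer to the 2001
preprint.

\subsection{Idempotent matrices and Morita theory}

Let $R^n$ denote the columns and ${}^nR$ the rows of length $n$ over a
ring $R$.

\begin{lem}\label{lem:matrix}
Let $e\in\Mat_n(R)$ be idempotent and let $V$ be a left $R$-module.
Matrix multiplication gives isomorphisms
\[
eR^n\ot_RV\cong eV^n\cong\Hom_R({}^nRe,V),\qquad
e\Mat_n(R)e\cong\End\,(eR^n)_R.
\]
\end{lem}
\begin{proof}
This is clear for $e=1$, where the first two maps are
left $\Mat_n(R)$-linear and the third is a ring map. Multiply by $e$ on
the left in the first two cases, and on both sides in the third.
\end{proof}

\section{Bialgebroids of Operators}

In this section we recall the definitions from \cite[Section~2]{KS},
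and then prove the criterion from which both bialgebroids will be
obtained.

A \textbf{left bialgebroid} over $R$ is a ring $H$ with homomorphisms
$s\colon R\to H$ and $t\colon R^{\op}\to H$ whose images commute,
together with maps $\Delta\colon H\to H\ot_RH$ and $\eps\colon H\to R$.
The bimodule structure is $r\cdot h\cdot r'=s(r)t(r')h$, and the axioms
are:
\begin{enumerate}
\item[(i)] $\Delta$ and $\eps$ are bimodule maps, and $\Delta$ is
coassociative with counit $\eps$;
\item[(ii)] $h\one t(r)\ot h\two=h\one\ot h\two s(r)$;
\item[(iii)] $\Delta(hk)=h\one k\one\ot h\two k\two$ and
$\Delta(1)=1\ot1$;
\item[(iv)] $\eps(1)=1$ and
$\eps(hs(\eps(k)))=\eps(hk)=\eps(ht(\eps(k)))$.
\end{enumerate}
We call $(B,s,t,\Delta,\eps)$ a \textbf{right bialgebroid} if
$(B^{\op},t,s,\Delta,\eps)$ is a left one.

\subsection{Module algebroids and duals}

A left \textbf{$H$-module algebroid} is a ring $S$ with a homomorphism
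$R\to S$ and a left $H$-action, such that $s(r)$ and $t(r)$ act as
$\lambda(r)$ and $\rho(r)$, and
\[
h\lact(xy)=(h\one\lact x)(h\two\lact y),\qquad h\lact1=\eps(h)1.
\]
An element $x$ is \emph{invariant} if $h\lact x=\eps(h)x$ for all $h$.
The \emph{smash product} $S\rtimes H$ is $S\ot_RH$ with the product
$(x\ot h)(y\ot k)=x(h\one\lact y)\ot h\two k$. A right $B$-module
algebroid is a left $B^{\op}$-module algebroid.

Let $A$ be a left and $B$ a right bialgebroid over $R$. We say that $B$
is the \textbf{right dual} of $A$ if $A_R$ is finitely generated
projective and there is an additive bijection $B\to\Hom(A_R,R_R)$,
$b\mapsto\bra b,-\ket$, satisfying the left column below. It is the
\textbf{left dual} if ${}_RA$ is finitely generated projective and
there is an additive bijection $B\to\Hom({}_RA,{}_RR)$,
$b\mapsto[-,b]$, satisfying the right column.
\begin{align}
\bra1,a\ket&=\eps(a),\quad\bra b,1\ket=\eps(b),&
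[a,1]&=\eps(a),\quad[1,b]=\eps(b),\label{eq:d1}\\
\bra r\cdot b\cdot r',a\ket&=r\bra b,at(r')\ket,&
[a,r\cdot b\cdot r']&=[as(r),b]r',\label{eq:d2}\\
\bra bb',a\ket&=\bra b',\bra b,a\one\ket\cdot a\two\ket,&
[a,bb']&=[a\one\cdot[a\two,b],b'],\label{eq:d3}\\
\bra b,aa'\ket&=\bra b\one\cdot\bra b\two,a'\ket,a\ket,&
[aa',b]&=[a,[a',b\one]\cdot b\two].\label{eq:d4}
\end{align}
These formulas define the structure maps of $A^*$ and ${}^*A$ in
\cite[2.5, 2.6]{KS}. They therefore say that the bijections are
isomorphisms of bialgebroids $B\cong A^*$ and $B\cong{}^*A$.

\subsection{The Leibniz rule}

Let $R$ be a subring of a ring $S$. Let $H$ be a subring of $\End_\Z S$
which contains $\lambda(R)$ and $\rho(R)$ and satisfies $h(1)\in R$ for
all $h\in H$. It is a bimodule by $(r\cdot h\cdot r')(x)=rh(x)r'$.

\begin{defi}\label{def:coord}
Finitely many pairs $h_i\in H$, $u_i\in S\ot_\Z S$ are
\textbf{coordinates} for $H$ if, for every $h\in H$, the operators
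$\partial_ih:=h(-\,u_i^1)u_i^2$ belong to $H$ and
\begin{equation}\label{eq:leib}
h(xy)=\sum_i(\partial_ih)(x)\,h_i(y),\qquad x,y\in S.
\end{equation}
\end{defi}

Since $(k\cdot r)(x)k'(y)=k(x)(r\cdot k')(y)$, a tensor
$w=\sum k_1\ot\cdots\ot k_p$ in $H^{\ot_Rp}$ defines a function on
$S^p$, namely
\[
w(x_1,\dots,x_p)=\sum k_1(x_1)\cdots k_p(x_p).
\]
The next lemma plays the part of Dedekind's independence lemma.

\begin{lem}\label{lem:ded}
If $H$ has coordinates, then a tensor $w\in H^{\ot_Rp}$ whose function
vanishes is zero.
\end{lem}
\begin{proof}
For $p=1$ there is nothing to prove. Let $p>1$ and write
$w=\sum v\ot k$ with $k\in H$. Putting $x=1$ in (\ref{eq:leib}) gives
$k=\sum_ir_i(k)\cdot h_i$, where
$r_i(k)=(\partial_ik)(1)=k(u_i^1)u_i^2\in R$. Hence
$w=\sum_iw_i\ot h_i$ with $w_i=\sum v\cdot r_i(k)$. But
\[
w_i(x_1,\dots,x_{p-1})=w(x_1,\dots,x_{p-1},u_i^1)\,u_i^2=0,
\]
so $w_i=0$ by induction.
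\end{proof}

\begin{thm}\label{thm:op}
If $H$ has coordinates, then it is a left bialgebroid over $R$ with
\[
s=\lambda,\qquad t=\rho,\qquad
\Delta(h)=\sum_i\partial_ih\ot h_i,\qquad\eps(h)=h(1),
\]
and $S$ is a left $H$-module algebroid. Moreover, $\Delta(h)$ is the
only element of $H\ot_RH$ whose function is $h(xy)$.
\end{thm}
\begin{proof}
The last statement is (\ref{eq:leib}) together with
Lemma~\ref{lem:ded}, and it contains the module algebroid law
$h(xy)=h\one(x)h\two(y)$. By this law, the sides of each equation on
the left below define the function on the right.
\[
\begin{array}{l@{\qquad\quad}l}
\Delta(r\cdot h\cdot r')=r\cdot\Delta(h)\cdot r'&rh(xy)r'\\[2pt]
(\Delta\ot\id)\Delta(h)=(\id\ot\Delta)\Delta(h)&h(xyz)\\[2pt]
\eps(h\one)\cdot h\two=h=h\one\cdot\eps(h\two)&h(1x)=h(x1)\\[2pt]
h\one\rho(r)\ot h\two=h\one\ot h\two\lambda(r)&h(xry)\\[2pt]
\Delta(hk)=h\one k\one\ot h\two k\two&h(k(xy))\\[2pt]
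\Delta(1)=1\ot1&xy
\end{array}
\]
So the equations hold by Lemma~\ref{lem:ded}. Evaluation at $1$ is a
unital bimodule map, and the three terms of the last equation in (iv)
all equal $h(k(1))$.
\end{proof}

\begin{exa}
Let $S|R$ be a Galois extension of commutative rings with finite group
$G$. By \cite{CHR} there are $u_g\in S\ot_\Z S$ with
$h(u_g^1)u_g^2=\delta_{g,h}$ for $g,h\in G$. The pairs $(g,u_g)$ are
coordinates for the $R$-span of $G$, and the theorem returns the
coproduct $\Delta(g)=g\ot g$.
\end{exa}

\section{Depth Two and Morita Equivalence}

In this section we prove the first part of the main theorem and obtain
the quasibases. Fix an extension $M|N$, put $P=M\ot_NM$, and let $R$,
$A$, $B$, $C$ be as in the Introduction. We make $A$ and $B$ into
$R$-$R$-bimodules by
\[
r\cdot\alpha\cdot r'=\lambda(r)\rho(r')\alpha,\qquad
r\cdot b\cdot r'=rb^1\ot b^2r'.
\]

\begin{defi}[\cite{KS}]
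The extension $M|N$ is \textbf{left D2} if $P$ is isomorphic to a
direct summand of some $M^n$ as an $N$-$M$-bimodule. It is
\textbf{right D2} if this holds for $M$-$N$-bimodules, and \textbf{D2}
if both conditions hold.
\end{defi}

For any extension, in the category of $N$-$M$-bimodules we have
\begin{equation}\label{eq:homs}
\End M=R,\qquad\Hom(M,P)=B,\qquad\Hom(P,M)=A,\qquad\End P=C.
\end{equation}
Here $r$, $b$ and $\alpha$ stand for the maps $m\mapsto rm$,
$m\mapsto bm$ and $x\ot y\mapsto\alpha(x)y$. They are recovered by
evaluating at $1$, at $1$ and at $x\ot1$, respectively. Composition
makes $({}_CB_R,{}_RA_C)$ a Morita context, with products
\[
[\alpha,b]=\alpha(b^1)b^2\in R,\qquad
b\alpha=\bigl(x\ot y\mapsto b\,\alpha(x)y\bigr)\in C.
\]

\begin{thm}\label{thm:morita}
Let $M|N$ be left D2. Then this context is a Morita equivalence of $C$
and $R$. The modules $B_R$ and ${}_RA$ are finitely generated
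projective generators, and composition and evaluation give isomorphisms
\begin{align*}
B\ot_RA&\cong C\cong\End{}_RA,&B&\cong\Hom({}_RA,{}_RR),\\
B\ot_RM&\cong P\cong\Hom({}_RA,{}_RM),&C&\cong\End B_R,
\end{align*}
where $\End{}_RA$ acts on the right.
\end{thm}
\begin{proof}
Since $\End M=R$, we may take $P=eM^n$ for an idempotent
$e\in\Mat_n(R)$. By (\ref{eq:homs}),
\[
B=eR^n,\qquad A={}^nRe,\qquad C=e\Mat_n(R)e,
\]
and composition and evaluation are matrix multiplication. Thus $B_R$
and ${}_RA$ are finitely generated projective. The six isomorphisms are
those of Lemma~\ref{lem:matrix} for $V=A,R,M$, since then $eV^n=C,B,P$.

The elements $\mu=\id_M\in A$ and $\sigma=1\ot1\in B$ satisfy
$[\mu,\sigma]=1$. So $[\mu,-]$ and $[-,\sigma]$ map $B_R$ and ${}_RA$
onto $R$, and these modules are generators. Also, $A\ot_CB\to R$ has
the inverse $r\mapsto r\mu\ot\sigma$, because
$[\alpha,b]\mu\ot\sigma=\alpha\ot(b\mu)\sigma=\alpha\ot b$.
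\end{proof}

Let $b_i\in B$ be the columns and $\beta_i\in A$ the rows of $e$. Then
$\sum_ib_i\beta_i=e^2=1_C$. This is the \emph{left quasibasis} equation
\begin{equation}\label{eq:L}
x\ot y=\sum_ib_i\,\beta_i(x)y,\qquad x,y\in M.
\end{equation}

If $M|N$ is right D2, then $M^{\op}|N^{\op}$ is left D2. Passing to it
keeps $A$, reverses $R$ and flips the tensorands of $B$. So there is a
\emph{right quasibasis} $c_j\in B$, $\gamma_j\in A$ with
\begin{equation}\label{eq:R}
x\ot y=\sum_jx\gamma_j(y)\,c_j,\qquad x,y\in M.
\end{equation}
In this case $A_R$ is finitely generated projective, and
$\bra b,\alpha\ket=b^1\alpha(b^2)$ identifies $B$ with
$\Hom(A_R,R_R)$.

\section{The Left Bialgebroid $A$ Acting on $M$}

In this section we apply Theorem~\ref{thm:op} with $S=M$. The left
quasibasis is itself a system of coordinates. Recall that if $M_N$ is
\emph{balanced}, then every additive map $M\to M$ commuting with
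$\End M_N$ is of the form $\rho(n)$ with $n\in N$.

\begin{thm}\label{thm:A}
Let $M|N$ be left D2. Then $A$ is a left bialgebroid over $R$ with
\[
s=\lambda,\qquad t=\rho,\qquad
\Delta(\alpha)=\sum_i\alpha(-\,b_i^1)b_i^2\ot_R\beta_i,\qquad
\eps(\alpha)=\alpha(1),
\]
and evaluation makes $M$ a left $A$-module algebroid. If $M_N$ is
balanced, the invariants are the image of $N$.
\end{thm}
\begin{proof}
The ring $A$ contains $\lambda(R)$ and $\rho(R)$, and $\alpha(1)\in R$.
Take $h_i=\beta_i$, and let $u_i$ be any lift of $b_i$ to $M\ot_\Z M$.
Then $\partial_i\alpha=\alpha(-\,b_i^1)b_i^2$ lies in $A$, because $b_i$
commutes with $N$. Applying $p\mapsto\alpha(xp^1)p^2$ to
$y\ot1=\sum_ib_i\beta_i(y)$ gives
\[
\alpha(xy)=\sum_i\alpha(xb_i^1)b_i^2\,\beta_i(y),
\]
which is (\ref{eq:leib}). So Theorem~\ref{thm:op} applies.

Elements of $N$ are invariant, since $\alpha(n)=\alpha(1)n$. If $m$ is
invariant, then $m\ot1=\sum_ib_i\beta_i(1)m=1\ot m$. For
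$f\in\End M_N$ and $z\in M$, applying $p\mapsto f(zp^1)p^2$ gives
$f(zm)=f(z)m$. If $M_N$ is balanced, it follows that $\rho(m)=\rho(n)$
for some $n\in N$, so $m$ is the image of $n$.
\end{proof}

\begin{cor}
If $M|N$ is left D2, then $m\ot\alpha\mapsto\lambda(m)\alpha$ is a ring
isomorphism $M\rtimes A\to\End M_N$.
\end{cor}
\begin{proof}
The map is multiplicative because
$\alpha\lambda(m)=\lambda(\alpha\one(m))\alpha\two$. Its inverse is
$f\mapsto\sum_if(b_i^1)b_i^2\ot\beta_i$. Indeed, (\ref{eq:L}) gives
$f=\sum_i\lambda(f(b_i^1)b_i^2)\beta_i$, and for $f\in A$ the
coefficients $f(b_i^1)b_i^2$ lie in $R$.
\end{proof}

\section{The Right Bialgebroid $B$ and Duality}

In this section we apply Theorem~\ref{thm:op} with $S=\End{}_NM$, in
which we embed $R$ by $\lambda$. We then compare the two bialgebroids.

The isomorphism $\End_{M-M}P\cong B$, $f\mapsto f(1\ot1)$, makes $B$ a
ring with $bb'=b'^1b^1\ot b^2b'^2$. It acts on $S$ from the right by
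\[
\xi\ract b=\lambda(b^1)\,\xi\,\lambda(b^2).
\]
This is well defined because $\xi$ commutes with $\lambda(N)$, and it
lies in $S$ because $b$ commutes with $N$.

\begin{thm}\label{thm:B}
Let $M|N$ be right D2. Then $B$ is a right bialgebroid over $R$ with
$s(r)=1\ot r$, $t(r)=r\ot1$ and
\[
\Delta(b)=\sum_j\bigl(b^1\ot\gamma_j(b^2)\bigr)\ot_Rc_j,\qquad
\eps(b)=b^1b^2.
\]
The ring $\End{}_NM$ is a right $B$-module algebroid with invariants
$\rho(M)$.
\end{thm}
\begin{proof}
The action is faithful, since $b=\sum_j(\gamma_j\ract b)(1)\,c_j$ by
(\ref{eq:R}). So we may regard $H=B^{\op}$ as a subring of $\End_\Z S$.
The elements $r\ot1$ and $1\ot r$ act as left and right multiplication
by $\lambda(r)$, and $\id_M\ract b=\lambda(b^1b^2)\in\lambda(R)$. It
remains to find coordinates. Put
\[
h_j=c_j,\qquad
u_j=\sum_k\gamma_j(-\,c_k^1)c_k^2\ot\gamma_k\ \in\ S\ot_\Z S.
\]
For $m\in M$ and $\eta\in S$ we have
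\begin{align}
u_j^1\,\lambda(m)\,u_j^2&=\lambda(\gamma_j(m)),\label{eq:inner}\\
\eta\,\lambda(m)&=\sum_j\lambda(\gamma_j(m))\,(\eta\ract c_j).
\label{eq:comm}
\end{align}
To get (\ref{eq:inner}), evaluated at $z\in M$, apply
$p\mapsto\gamma_j(p^1)p^2$ to $m\ot z=\sum_km\gamma_k(z)c_k$. To get
(\ref{eq:comm}), apply $p\mapsto\lambda(p^1)\eta\lambda(p^2)$ to
$1\ot m=\sum_j\gamma_j(m)c_j$.

By (\ref{eq:inner}), the operator $\partial_jb$ sends $\xi$ to
\[
\lambda(b^1)\,\xi\,u_j^1\lambda(b^2)u_j^2
=\lambda(b^1)\,\xi\,\lambda(\gamma_j(b^2)).
\]
Thus $\partial_jb=b^1\ot\gamma_j(b^2)$, which lies in $B$. By
(\ref{eq:comm}),
\[
(\xi\eta)\ract b=\lambda(b^1)\,\xi\,\eta\,\lambda(b^2)
=\sum_j(\xi\ract\partial_jb)(\eta\ract c_j),
\]
which is (\ref{eq:leib}). So Theorem~\ref{thm:op} applies.

If $\xi$ is invariant, then (\ref{eq:comm}) gives
$\xi\lambda(m)=\sum_j\lambda(\gamma_j(m)c_j^1c_j^2)\xi=\lambda(m)\xi$,
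whence $\xi=\rho(\xi(1))$. Conversely, $\rho(M)$ commutes with
$\lambda(M)$ and so consists of invariants.
\end{proof}

\begin{cor}
If $M|N$ is D2, then $B$ is the right dual of $A$ through
$\bra b,a\ket=b^1a(b^2)$, and the left dual of $A$ through
$[a,b]=a(b^1)b^2$.
\end{cor}
\begin{proof}
Projectivity and bijectivity were shown in Section~3, and
Eqs.~(\ref{eq:d1}) and (\ref{eq:d2}) are immediate.
Eq.~(\ref{eq:d3}) is the Leibniz rule for $A$:
\[
\bra bb',a\ket=b'^1b^1a\one(b^2)a\two(b'^2),\qquad
[a,bb']=a\one(b'^1)a\two(b^1)b^2b'^2.
\]
Since $\bra b,a\ket=(a\ract b)(1)$, the first half of (\ref{eq:d4}) is
the Leibniz rule for $B$ evaluated at $1$:
\[
\bra b,aa'\ket=(a\ract b\one)\bigl(\bra b\two,a'\ket\bigr)
=\bra b\one\cdot\bra b\two,a'\ket,a\ket.
\]
The second half follows from (\ref{eq:R}):
\[
[a,[a',b\one]\cdot b\two]
=\sum_ja\bigl(a'(b^1)\gamma_j(b^2)c_j^1\bigr)c_j^2
=a(a'(b^1))b^2=[aa',b].\qedhere
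\]
\end{proof}

\begin{rmk}
For a D2 extension, the coproducts are written in \cite{KS} as
\[
\Delta(\alpha)=\sum_j\gamma_j\ot_Rc_j^1\alpha(c_j^2-),\qquad
\Delta(b)=\sum_ib_i\ot_R\bigl(\beta_i(b^1)\ot b^2\bigr).
\]
By (\ref{eq:R}) and (\ref{eq:L}), these tensors have the functions
$\alpha(xy)$ and $(\xi\eta)\ract b$. They therefore agree with ours, by
the uniqueness in Theorem~\ref{thm:op}.
\end{rmk}

\begin{rmk}
The bialgebroid axioms are preserved on reversing $R$, exchanging $s$
with $t$, and flipping the coproduct. Applying Theorems~\ref{thm:A}
and~\ref{thm:B} to $M^{\op}|N^{\op}$, we see that $A$ is also a
bialgebroid when $M|N$ is only right D2, and $B$ when it is only left
D2. This recovers Kadison's one-sided results \cite[1.1, 3.1]{K1}.
\end{rmk}

\begin{thebibliography}{CHR}

\bibitem[CHR]{CHR} S.~U. Chase, D.~K. Harrison and A.~Rosenberg,
Galois theory and Galois cohomology of commutative rings,
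\emph{Mem. Amer. Math. Soc.} \textbf{52} (1965), 15--33.

\bibitem[Hi]{Hi} K.~Hirata, Some types of separable extensions of
rings, \emph{Nagoya Math. J.} \textbf{33} (1968), 107--115.

\bibitem[K1]{K1} L.~Kadison, A note on Galois theory for bialgebroids,
arXiv:math/0501008.

\bibitem[K2]{K2} L.~Kadison, The endomorphism ring theorem for Galois
and depth two extensions, \emph{J. Algebra} \textbf{305} (2006),
163--184.

\bibitem[K3]{K3} L.~Kadison, Infinite index subalgebras of depth two,
\emph{Proc. Amer. Math. Soc.} \textbf{136} (2008), 1523--1532.

\bibitem[KN]{KN} L.~Kadison and D.~Nikshych, Hopf algebra actions on
strongly separable extensions of depth two, \emph{Adv. Math.}
\textbf{163} (2001), 258--286.

\bibitem[KS]{KS} L.~Kadison and K.~Szlach\'anyi, Dual bialgebroids for
depth two ring extensions, arXiv:math/0108067 (2001). Published as:
Bialgebroid actions on depth two extensions and duality,
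\emph{Adv. Math.} \textbf{179} (2003), 75--121.

\bibitem[KM]{KM} U.~Kr\"ahmer and M.~Mahaman, The ring of differential
operators on a monomial curve is a Hopf algebroid, arXiv:2405.08490.

\bibitem[Lu]{Lu} J.-H. Lu, Hopf algebroids and quantum groupoids,
\emph{Internat. J. Math.} \textbf{7} (1996), 47--70.

\bibitem[Sw]{Sw} M.~E. Sweedler, Groups of simple algebras,
\emph{Publ. Math. IH\'ES} \textbf{44} (1974), 79--189.

\bibitem[Sz]{Sz} K.~Szlach\'anyi, Adjointable monoidal functors and
quantum groupoids, arXiv:math/0301253.

\bibitem[T]{T} M.~Takeuchi, Groups of algebras over
$A\otimes\overline{A}$, \emph{J. Math. Soc. Japan} \textbf{29} (1977),
459--492.

\end{thebibliography}

\end{document}
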